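\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathpazo,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\JJ}{\mathbb J}
\newcommand{\CC}{\mathbb C}
\newcommand{\eps}{\epsilon}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\IP}[1]{\langle #1\rangle}

\title{\bf Generalized K\"ahler geometry from Koszul's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gualtieri's theorem identifies generalized K\"ahler structures with the bi-Hermitian structures of Gates, Hull and Ro\v{c}ek. We prove it using a single expression: Koszul's formula, with a sign attached to each of its three vector fields. When the signs select the two halves of a generalized metric, the expression computes the Courant bracket. When they record complex types, it computes the exterior derivative of the Hermitian form. Comparing the two readings gives both directions of the theorem at once, together with its formulation in terms of Bismut connections.
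\end{abstract}

\tableofcontents

\section*{Introduction}

A generalized K\"ahler structure is a commuting pair $(\JJ_+,\JJ_-)$ of generalized complex structures satisfying a positivity condition. Linear algebra converts such a pair into a Riemannian metric $g$, two orthogonal almost complex structures $I_\pm$ with Hermitian forms $\omega_\pm$, and a splitting of the Courant algebroid, which has a closed 3-form $H$. Gualtieri~\cite{thesis,GK} proved that $\JJ_\pm$ are integrable exactly when $I_\pm$ are integrable and $H=\pm d^c_\pm\omega_\pm$. This is the geometry which Gates, Hull and Ro\v{c}ek~\cite{GHR} had found on the targets of $(2,2)$ supersymmetric sigma models.

The purpose of this paper is to give a simpler proof of this equivalence, for an arbitrary exact Courant algebroid. We expand the definition of the Courant bracket once, and find a cyclically symmetric expression in three vector fields and three signs. Among three signs, two must agree. This reduces the integrability of $\JJ_\pm$ to three scalar equations for each of $I_\pm$ separately. Two of them say that $I_\pm$ is integrable and that $H$ has no $(3,0)$ part. The third is the $(2,1)$ part of $H=\pm d^c_\pm\omega_\pm$, because the same expression is also the usual formula for $d\omega_\pm$.

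The original proof~\cite[Chapter 6]{thesis} passes through connections with skew torsion. The shortest proof known to us is the later one in~\cite[\S2.3]{GK}; see also the exposition in~\cite{lectures}. It introduces the simultaneous eigenbundles $\ell_\pm$ of $\JJ_\pm$ and has two stages. First, the invariance of the pairing is used to control mixed brackets, showing that it suffices for $\ell_\pm$ to be involutive. Second, $\ell_\pm$ are written as transforms of $T^{1,0}_\pm$ by imaginary 2-forms, and their brackets are found from the law for such transforms. That proof is already short, and the saving here is a specific one: a single expansion replaces both stages. We need no auxiliary involutive subbundles, no separate treatment of mixed brackets, and neither of the two properties of the bracket just mentioned. The same equations also give the connection formulation, which is left aside in~\cite{GK}.

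Several ingredients are borrowed. The linear algebra is Gualtieri's. The cyclic formula for the bracket on an isotropic subbundle goes back to Courant~\cite[\S2.3]{Courant}; its symmetry is also what underlies the first stage of~\cite{GK}. The recovery of the Levi-Civita and skew-torsion connections from the bracket is due to Hitchin~\cite{brackets}. Chen and Nie~\cite[Theorem 2.3, Proposition 2.4]{ChenNie} reprove the theorem by a longer direct computation, with a converse checked case by case. Their forward direction contains two observations which we use: testing both $\JJ_\pm$ makes one vector field arbitrary, and combining two of the resulting equations shows that $I_\pm$ is integrable. Cavalcanti~\cite{Cav} studies the components of the Nijenhuis tensors of $\JJ_\pm$, and the conditions on $I_+$ and $I_-$ separately. Our contribution is the double reading of one signed expression, and the count of signs which makes every step reversible.

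Section~\ref{sec:courant} fixes conventions and introduces the signed expression. Section~\ref{sec:gk} contains the linear algebra, the proof of the theorem, the connection formulation and an example.

\section{Courant algebroids}\label{sec:courant}

\subsection{Splittings and involutivity}

Let $0\to T^*M\to E\to TM\to 0$ be an exact real Courant algebroid. The statement of the theorem depends on the following normal form, due to \v{S}evera~\cite{Severa}, which is the only fact about $E$ that we quote. Each isotropic splitting $s:TM\to E$ identifies $E$ with $TM\oplus T^*M$, in such a way that
\begin{align}
\IP{X+\xi,Y+\eta}&=\tfrac12\bigl(\xi(Y)+\eta(X)\bigr),\label{pairing}\\
[X+\xi,Y+\eta]&=[X,Y]+L_X\eta-i_Yd\xi+i_Xi_YH,\label{bracket}
\end{align}
for a unique closed real 3-form $H$, which we call the 3-form of $s$.\footnote{We normalize $H$ by its place in the bracket, as in the proof of~\cite[Theorem 2.18]{GK} and in~\cite{AGJ}. The expression $\IP{sX,[sY,sZ]}$, by which $H$ is first introduced in~\cite{GK}, differs from this by the constant factor $-\tfrac12$.}

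All operations are extended complex linearly, and sections are local. We write $X\in V$ also when $X$ is a section of $V$. The eigenbundles of an orthogonal complex structure are isotropic and of half rank, so each is its own orthogonal complement. We use this both in $E\otimes\CC$ and in $TM\otimes\CC$. In particular, such an eigenbundle $L\subset E\otimes\CC$ is involutive if and only if
\begin{equation}\label{test}
\IP{[a,b],c}=0\qquad\text{for all }a,b,c\in L.
\end{equation}

\subsection{Koszul's formula with signs}

Fix an isotropic splitting and a Riemannian metric $g$. A vector field $X$ has two lifts $X^\pm:=X\pm gX$ to $E$, and for signs $\alpha,\beta\in\{\pm1\}$ we have
\begin{equation}\label{lifts}
\IP{X^\alpha,Y^\beta}=\tfrac12(\alpha+\beta)\,g(X,Y).
\end{equation}

\begin{defn}
For complex vector fields $X,Y,Z$ and signs $\alpha,\beta,\gamma$, set
\begin{equation}\label{K}
\begin{split}
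K_{\alpha\beta\gamma}(X,Y,Z):={}&\beta\,Xg(Y,Z)+\gamma\,Yg(Z,X)+\alpha\,Zg(X,Y)\\
&+\alpha\,g(X,[Y,Z])+\beta\,g(Y,[Z,X])+\gamma\,g(Z,[X,Y]).
\end{split}
\end{equation}
\end{defn}

This expression is additive in each vector field and invariant under cyclic permutations of $(X,\alpha)$, $(Y,\beta)$, $(Z,\gamma)$. It changes sign when all three signs are reversed. We read it in two ways.

\begin{lemma}\label{two}
\begin{enumerate}
\item[(i)] If $\IP{X^\alpha,Z^\gamma}=0$, then
\[
2\IP{[X^\alpha,Y^\beta],Z^\gamma}=K_{\alpha\beta\gamma}(X,Y,Z)-H(X,Y,Z).
\]
\item[(ii)] Let $I$ be an orthogonal almost complex structure and $\omega=g(I\cdot,\cdot)$. If $X,Y,Z$ have $I$-eigenvalues $i\alpha,i\beta,i\gamma$, then
\[
d\omega(X,Y,Z)=iK_{\alpha\beta\gamma}(X,Y,Z).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\xi=\alpha gX$, $\eta=\beta gY$, $\zeta=\gamma gZ$. By~\eqref{pairing} and~\eqref{bracket}, the left side of (i) is
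\[
\zeta([X,Y])+X\eta(Z)+\eta([Z,X])-Y\xi(Z)+Z\xi(Y)+\xi([Y,Z])-H(X,Y,Z),
\]
and the hypothesis says that $-\xi(Z)=\zeta(X)$. This gives (i). For (ii), recall that $d\omega(X,Y,Z)$ is the cyclic sum of $X\omega(Y,Z)+\omega(X,[Y,Z])$, and substitute $\omega(X,\cdot)=i\xi$, $\omega(Y,\cdot)=i\eta$, $\omega(Z,\cdot)=i\zeta$.
\end{proof}

\section{Generalized K\"ahler geometry}\label{sec:gk}

\subsection{Almost generalized K\"ahler structures}

\begin{defn}
An \emph{almost generalized K\"ahler structure} on $E$ is a pair $(\JJ_+,\JJ_-)$ of commuting orthogonal endomorphisms with $\JJ_\pm^2=-1$, such that $\IP{\JJ_+\cdot,\JJ_-\cdot}$ is positive definite. It is \emph{integrable}, or \emph{generalized K\"ahler}, if the $+i$ eigenbundles of both $\JJ_\pm$ are involutive.
\end{defn}

The algebraic half of the equivalence is~\cite[Theorem 2.14]{GK}. We include a proof for completeness.

\begin{prop}\label{linear}
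Almost generalized K\"ahler structures on $E$ correspond bijectively to quadruples $(s,g,I_+,I_-)$, consisting of an isotropic splitting, a Riemannian metric and two orthogonal almost complex structures, by the rule
\begin{equation}\label{rule}
\JJ_+X^\pm=(I_\pm X)^\pm,\qquad \JJ_-X^\pm=\pm(I_\pm X)^\pm.
\end{equation}
\end{prop}

\begin{proof}
Given $\JJ_\pm$, the operator $G=-\JJ_+\JJ_-$ is an orthogonal involution, and $\IP{G\cdot,\cdot}$ is symmetric and positive definite. So $G(T^*M)$ is isotropic and meets $T^*M$ trivially, and is therefore the image of an isotropic splitting $s$. In this splitting $G$ exchanges $TM$ and $T^*M$. Its restriction $g:TM\to T^*M$ is a Riemannian metric, and its $\pm1$ eigenbundles consist of the lifts $X^\pm$. Since $\JJ_+$ commutes with $G$, the first formula in~\eqref{rule} defines almost complex structures $I_\pm$, which are orthogonal by~\eqref{lifts}. The second formula follows from $\JJ_-=G\JJ_+$.

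Conversely, given a quadruple, \eqref{rule} defines commuting complex structures with $-\JJ_+\JJ_-X^\pm=\pm X^\pm$. Orthogonality and positivity follow from~\eqref{lifts}. As $-\JJ_+\JJ_-$ exchanges $X$ and $gX$, the two constructions are inverse to each other.
\end{proof}

In the splitting $s$, and with $\omega_\pm=gI_\pm$, the rule~\eqref{rule} is the familiar formula
\[
\JJ_\pm=\frac12\begin{pmatrix}I_+\pm I_-&-(\omega_+^{-1}\mp\omega_-^{-1})\\ \omega_+\mp\omega_-&-(I_+^*\pm I_-^*)\end{pmatrix}.
\]

\subsection{Integrability and the bi-Hermitian equations}

Write $T^{1,0}_\pm$ for the $+i$ eigenbundle of $I_\pm$. When $I_\pm$ is integrable, put $d^c_\pm=i(\delbar_\pm-\del_\pm)$.

\begin{theorem}[Gualtieri]\label{main}
Let $(\JJ_+,\JJ_-)$ correspond to $(s,g,I_+,I_-)$, and let $H$ be the 3-form of $s$. Then $(\JJ_+,\JJ_-)$ is generalized K\"ahler if and only if $I_+$ and $I_-$ are integrable and
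\[
d^c_+\omega_+=H=-d^c_-\omega_-.
\]
\end{theorem}

\begin{proof}
By~\eqref{rule}, the four eigenbundles of $\JJ_+$ and $\JJ_-$ are the bundles $\{X^++Y^-: X\in V_+,\ Y\in V_-\}$, where $V_\pm$ is either eigenbundle of $I_\pm$. They come in conjugate pairs, so integrability means that all four are involutive. By~\eqref{test}, additivity and Lemma~\ref{two}(i), this says that
\begin{equation}\label{all}
K_{\alpha\beta\gamma}(X,Y,Z)=H(X,Y,Z)\qquad(X\in V_\alpha,\ Y\in V_\beta,\ Z\in V_\gamma)
\end{equation}
for all signs $\alpha,\beta,\gamma$ and all four choices of $(V_+,V_-)$.

Two of the three signs agree. Since the system~\eqref{all} is invariant under cyclic permutation and conjugation, we lose nothing by taking $\alpha=\beta=\eps$ and $V_\eps=T^{1,0}_\eps$. If $\gamma=\eps$, then $Z\in T^{1,0}_\eps$ too. If $\gamma=-\eps$, then $Z$ may be taken from either eigenbundle of $I_{-\eps}$. By additivity it is then arbitrary, and we may split it into types for $I_\eps$ instead. Thus~\eqref{all} is equivalent to the following equations, for $\eps=\pm1$ and all $X,Y,Z\in T^{1,0}_\eps$:
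\begin{align}
K_{+++}(X,Y,Z)&=\eps H(X,Y,Z),\label{A}\\
K_{++-}(X,Y,Z)&=\eps H(X,Y,Z),\label{B}\\
K_{++-}(X,Y,\bar Z)&=\eps H(X,Y,\bar Z).\label{C}
\end{align}

As $T^{1,0}_\eps$ is isotropic, the left sides of~\eqref{A} and~\eqref{B} are
\[
g(X,[Y,Z])+g(Y,[Z,X])\pm g(Z,[X,Y]).
\]
They agree for all $X,Y,Z$ exactly when $[X,Y]$ is always orthogonal to $T^{1,0}_\eps$, that is, when $I_\eps$ is integrable. In that case all three terms vanish. So~\eqref{A} and~\eqref{B} together say that $I_\eps$ is integrable and $H^{3,0}=0$. By Lemma~\ref{two}(ii), equation~\eqref{C} then says that $\eps H^{2,1}=-i\del_\eps\omega_\eps$. Since $H$ is real, these two conditions on $H$ are equivalent to $\eps H=i(\delbar_\eps-\del_\eps)\omega_\eps$.
\end{proof}

\subsection{Bismut connections and Lie groups}

The expression $K$ has a third reading. If $\nabla$ is the Levi-Civita connection, then Koszul's formula is precisely
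\begin{equation}\label{koszul}
K_{++-}(X,Y,W)=2g(\nabla_WX,Y).
\end{equation}
Define metric connections $\nabla^\pm$, with skew torsion $\mp H$, by
\[
g(\nabla^\pm_WX,Y)=g(\nabla_WX,Y)\mp\tfrac12H(W,X,Y).
\]
We obtain the form of the equations used in~\cite{GHR}, in which $\nabla^\pm$ are the Bismut connections~\cite{Bismut} of $(g,I_\pm)$. Its equivalence with the generalized K\"ahler condition was first shown in~\cite{thesis}.

\begin{corollary}
The pair $(\JJ_+,\JJ_-)$ is generalized K\"ahler if and only if $I_\pm$ are integrable and $\nabla^\pm I_\pm=0$.
\end{corollary}

\begin{proof}
By~\eqref{koszul}, equations~\eqref{B} and~\eqref{C} say that $g(\nabla^\eps_WX,Y)=0$ for all $X,Y\in T^{1,0}_\eps$ and all $W$. This means that the real connection $\nabla^\eps$ preserves $T^{1,0}_\eps$, or $\nabla^\eps I_\eps=0$. Given~\eqref{B}, we have seen that~\eqref{A} is equivalent to the integrability of $I_\eps$.
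\end{proof}

\begin{example}
The structures on Lie groups found in~\cite{thesis} can be checked by adding signs. Let $g$ be a bi-invariant metric, and let $H$ be the bi-invariant 3-form equal to $g([X,Y],Z)$ on left-invariant fields. Let $I_+$ and $I_-$ be integrable orthogonal complex structures, left- and right-invariant respectively. On left-invariant fields $K_{\alpha\beta\gamma}=(\alpha+\beta+\gamma)H$, and on right-invariant fields $K_{\alpha\beta\gamma}=-(\alpha+\beta+\gamma)H$. Integrability gives $H^{3,0}=0$ for both complex structures. Lemma~\ref{two}(ii), with signs $(+,+,-)$, gives $\del_\pm\omega_\pm=\pm iH^{2,1}$, the type being taken for $I_\pm$. Hence $H=\pm d^c_\pm\omega_\pm$, and Theorem~\ref{main} yields a generalized K\"ahler structure.
\end{example}

\end{document}
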